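\documentclass[fontsize=11pt,DIV=12]{scrartcl}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}

\begin{document}

\title{Power tails for random difference equations: necessary and sufficient conditions in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

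\begin{abstract}
Let $M$ be a random bounded operator on a separable Banach space and let $\kappa>0$. We determine exactly when Kesten's theorem holds for $M$ in the following sense: whenever $\E|Q|^{\kappa}<\infty$ and $v\mapsto Mv+Q$ has no deterministic fixed point, the stationary solution $R$ of the random difference equation (RDE) $R_{n}=M_{n}R_{n-1}+Q_{n}$ is regularly varying, and
$$ \lim_{t\to\infty}t^{\kappa}\,\Prob(xR>t)=K(x)\in(0,\infty)\quad\text{for every functional }x\ne0. $$
The characterization has no side conditions. It involves no compactness, invertibility, density or proximality, no moment of $\|M\|$ and no Liapunov exponent, and it covers cases in which the norms of the products $M_{1}\cdots M_{n}$ grow exponentially. In finite dimension it yields the tail asymptotics of Alsmeyer and Mentemeier and of Guivarc'h and Le Page under hypotheses that are also necessary. The proof combines Goldie's implicit renewal theory with a renewal theorem obtained by balayage of invariant measures.

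\vspace{.5cm}\noindent
\emph{Keywords}: random difference equations; random operators; regular variation; implicit renewal theory; balayage; almost periodic functions

\vspace{.1cm}\noindent
\emph{AMS 2020 Subject Classification} 60H25, 60K05, 60B11, 60J45
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $E\ne\{0\}$ be a separable real Banach space with norm $|\cdot|$, and write $xv$ for the value of $x\in E^{*}$ at $v\in E$. Fix $\kappa>0$ and a random operator $M$ on $E$. By this we mean that every realization of $M$ is bounded and linear and that $Mv$ is measurable for each $v$. A random vector $Q$, defined together with $M$ on a possibly larger probability space, is called \emph{admissible} if
$$ \E|Q|^{\kappa}<\infty\quad\text{and}\quad\Prob(Mv+Q=v)<1\ \text{ for all }v\in E. $$
Take i.i.d.\ copies $(M_{n},Q_{n})_{n\ge1}$ of $(M,Q)$ and put $\Pi_{n}:=M_{1}\cdots M_{n}$, $\Pi_{0}:=I$. If the series
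\begin{equation}\label{series}
R:=\sum_{n\ge1}\Pi_{n-1}Q_{n}
\end{equation}
converges a.s., its law is stationary for the RDE $R_{n}=M_{n}R_{n-1}+Q_{n}$. For invertible matrices satisfying irreducibility, density and moment assumptions, Alsmeyer and Mentemeier \cite[Theorem 1.1]{AM2012} proved that there is a $\kappa$ for which
\begin{equation}\label{tail}
K(x):=\lim_{t\to\infty}t^{\kappa}\,\Prob(xR>t)\ \text{ exists in $(0,\infty)$ for all }x\in E^{*}\setminus\{0\}.
\end{equation}
Our aim is to find all laws of $M$, on all spaces $E$, for which such a theorem is true.

Some terminology is needed. A closed set $C\subset E$ is \emph{invariant} if $Mv\in C$ a.s.\ for each $v\in C$, and $M$ is \emph{irreducible} if $\{0\}$ and $E$ are the only invariant closed subspaces. Let $\cM$ be the set of Borel measures on $E_{0}:=E\setminus\{0\}$ that are finite outside every neighbourhood of $0$. Convergence in $\cM$ means convergence of the integrals of all bounded continuous functions vanishing near $0$, as in \cite{HL2006}. A \emph{complex measure} will be a complex linear combination of elements of $\cM$. Put
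$$ \mu P(A):=\int\Prob(Mv\in A)\,\mu(dv),\quad A\subset E_{0}. $$
We call $\mu$ \emph{invariant} if $|\mu|P\in\cM$ and $\mu P=\mu$. It has \emph{index} $a\in\mathbb{C}$ if $\mu(cA)=c^{-a}\mu(A)$ for all $c>0$ and all Borel sets $A$ bounded away from $0$. Finally, let
$$ N_{v}(t):=\sum_{n\ge0}\Prob(|\Pi_{n}v|>t). $$

\begin{theorem}\label{thm:main}
For any random operator $M$ on $E$ and any $\kappa>0$, statements {\rm(a)} and {\rm(b)} are equivalent.
\begin{itemize}
\item[\rm(a)] For every admissible $Q$, the series \eqref{series} converges a.s., $t^{\kappa}\,\Prob(R/t\in\cdot)$ converges in $\cM$ as $t\to\infty$, and \eqref{tail} holds.
\item[\rm(b)] The law of $M$ has the following four properties:
\end{itemize}
\begin{align}
&\text{The only invariant closed convex cones are $\{0\}$ and $E$.}\label{B1}\tag{B1}\\
&\sup_{t>0}t^{\kappa}N_{v}(t)<\infty\text{ for all $v$, and }\liminf_{t\to\infty}t^{\kappa}N_{v}(t)>0\text{ for some $v$}.\label{B2}\tag{B2}\\
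&\text{There is a nonzero invariant $\mu\in\cM$ of index $\kappa$.}\label{B3}\tag{B3}\\
&\text{No nonzero invariant complex measure has index $\kappa+i\theta$ with $\theta\in\R\setminus\{0\}$.}\label{B4}\tag{B4}
\end{align}
If $E$ is reflexive, they are also equivalent to:
\begin{itemize}
\item[\rm(c)] For every admissible $Q$, the series \eqref{series} converges a.s., $\Prob(|R|>t)=O(t^{-\kappa})$, and \eqref{tail} holds.
\end{itemize}
These equivalences persist if \eqref{B1} is weakened to irreducibility and, in \eqref{tail}, the requirement $K(x)>0$ is weakened to $K(x)+K(-x)>0$. In either version, {\rm(b)} implies that the limit measure is invariant, that the convergence in \eqref{tail} is uniform on the unit ball of $E^{*}$, and that $K$ is weak$^{*}$-continuous on this ball.
\end{theorem}

In finite dimension, \eqref{B2} and \eqref{B3} reduce to familiar conditions.

\begin{corollary}\label{cor:finite}
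Let $E=\R^{d}$ and let $M$ be irreducible. Then \eqref{B2} implies \eqref{B3} and is equivalent to
\begin{equation}\label{M}\tag{M}
\E\|M\|^{\kappa}\log^{+}\|M\|<\infty,\qquad\beta<0,\qquad\lim_{n\to\infty}n^{-1}\log\E\|\Pi_{n}\|^{\kappa}=0,
\end{equation}
where $\beta:=\lim_{n}n^{-1}\E\log\|\Pi_{n}\|$ is the Liapunov exponent. Hence, for an arbitrary random matrix $M$, the series \eqref{series} converges and satisfies \eqref{tail} for every admissible $Q$ if and only if \eqref{B1}, \eqref{M} and \eqref{B4} hold.
\end{corollary}

\begin{remark}
The tail asymptotics for matrices go back to Kesten \cite{Kesten1973} and, in the invertible case, to Le Page \cite{LePage1983}. Goldie \cite{Goldie1991} treated $d=1$, and Buraczewski et al.\ \cite{BDGHU2009} treated similarities. The closest predecessor besides \cite{AM2012} is the work of Guivarc'h and Le Page \cite[Theorem C]{GL2016}. They prove convergence of $t^{\kappa}\Prob(R/t\in\cdot)$ to a nonzero limit for invertible matrices generating a strongly irreducible and proximal semigroup, assuming moments beyond $\kappa$ for $M$ and $Q$ and a moment condition involving $M^{-1}$. All these results give sufficient conditions in finite dimension; see \cite[Section 4.4]{BDM2016} for a survey. Regular variation of time series in more general spaces is studied in \cite{MS2010,DM2025}, for heavy tails inherited from the innovations. In Theorem \ref{thm:main} they are produced by the multiplications.
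\end{remark}

\begin{remark}\label{rem:ratio}
Condition \eqref{B4} is the exact form of nonarithmeticity, and it has a simple test. Let $\Gamma$ be the union of the supports of the $\Pi_{n}$, $n\ge1$, in the strong operator topology. Call $c>0$ a \emph{ratio} if there are $g_{j},g_{j}'\in\Gamma$, $t_{j}>0$ and a bounded operator $p\ne0$ such that $t_{j}g_{j}\to p$ and $t_{j}g_{j}'\to cp$ strongly. Given the other conditions, \eqref{B4} holds if the logarithms of the ratios generate a dense subgroup of $\R$ (Lemma \ref{lem:ratio}).

The density assumption (A5) of \cite{AM2012} puts an open ball into $\Gamma$, so every $c$ near $1$ is a ratio. Their assumption (A4) says that the direction of $x\Pi_{n}$, for any $x\ne0$, can reach every nonempty open subset of the sphere. This implies \eqref{B1}, because $x\Pi_{n}v\le0$ a.s.\ if $v$ lies in an invariant cone on which $x\le0$. Since their $\kappa$ satisfies \eqref{M}, their tail result is a case of Corollary \ref{cor:finite}. Likewise, the squared dominant eigenvalue of a proximal matrix in $\Gamma$ is a ratio. The logarithms of these numbers generate a dense group under the hypotheses of \cite{GL2016}, as recalled in the introduction there. So the convergence in \cite[Theorem C]{GL2016} follows as well, without the additional moments.
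\end{remark}

\begin{remark}
In infinite dimension, operator norms do not decide the matter. Example \ref{ex:hilbert} gives invertible operators on a Hilbert space that satisfy \eqref{B1}, \eqref{M} and the test of Remark \ref{rem:ratio}, but not (c). It gives others for which (a) holds although even the distance of $\Pi_{n}$ from the compact operators grows exponentially. Example \ref{ex:c0} shows that (c) does not imply (a) on $c_{0}$, so reflexivity cannot be dropped from that part of the theorem. Note also that the theorem concerns limits that are nondegenerate in every direction for every admissible $Q$. It does not describe the tails of reducible recursions.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The comparison of $MR+Q$ with $MR$ is Goldie's \cite{Goldie1991}. Renewal theorems for the potential of the linear walk are central in \cite{Kesten1973,BDGHU2009,GL2016}, and balayage is classical potential theory \cite{Revuz1984}. Tightness is derived from equicontinuity, for Markov chains on Polish spaces, by Szarek \cite{Szarek2006}. The idea that a vanishing tail constant forces a moment of $R$ to be finite appears in an analytic form in \cite{Gui2006,BDGHU2009}. Our main new step is the renewal theorem of Section \ref{sec:renewal}, in which domination by an equilibrium measure does the work of regeneration or of a spectral gap.
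\end{remark}

The article proceeds as follows. Section \ref{sec:potential} derives estimates and an implicit renewal identity from the upper bound in \eqref{B2}. Section \ref{sec:balayage} shows that one subinvariant measure makes all rescaled potentials tight, and Section \ref{sec:renewal} proves the renewal theorem. Sections \ref{sec:limit}, \ref{sec:positive} and \ref{sec:necessary} contain the proof of Theorem \ref{thm:main}. Section \ref{sec:check} deals with the verification of the conditions, Corollary \ref{cor:finite} and the examples.

\section{The potential kernel: Implications of \eqref{B2}}\label{sec:potential}

\subsection{Measures and test functions}

Put $G:=\{z:|z|>1\}$ and $Pf(v):=\E f(Mv)$. Let $\cL$ be the class of bounded Lipschitz functions on $E$ that vanish near $0$. We often use $\psi_{0}(u):=\min\{(|u|-1)^{+},1\}$ and $f_{0}:=\psi_{0}(|\cdot|)\in\cL$. The letter $C$ denotes finite constants that may change from line to line.

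Choose finite-dimensional subspaces $E_{1}\subset E_{2}\subset\dots$ with dense union, and let $d_{k}$ be the distance to $E_{k}$. We call a family $\mathcal{F}\subset\cM$ \emph{tight} if, for some $C$ and all $s>0$,
$$ \sup_{\mu\in\mathcal{F}}\mu(sG)\le Cs^{-\kappa}\quad\text{and}\quad\lim_{k\to\infty}\sup_{\mu\in\mathcal{F}}\mu(d_{k}>s)=0. $$
Sets of the form $\{|z|\le L\}\cap\bigcap_{j}\{d_{k_{j}}\le1/j\}$ are compact. Hence the restrictions of a tight family to $\{|z|\ge\epsilon\}$ are uniformly tight in the usual sense. By Prokhorov's theorem and a diagonal argument, a tight sequence has a subsequence converging in $\cM$. It converges as a whole if its integrals of all $f\in\cL$ do.

A measure $\mu\in\cM$ is \emph{subinvariant} if $\mu P\le\mu$. Since $\mu P(f)=\E\,\mu(f\circ M)$, Fatou's lemma shows that limits of subinvariant measures are subinvariant. A function $h$ is \emph{homogeneous} if $h(cv)=c^{\kappa}h(v)$ for $c>0$. Every $\mu\in\cM$ of index $\kappa$ has polar form $\nu(dv)\,\kappa s^{-\kappa-1}ds$, with a finite \emph{angular measure} $\nu$ on the unit sphere. For measurable homogeneous $h\ge0$,
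\begin{equation}\label{polar}
\mu(h>1)=\nu(h)\quad\text{and}\quad\mu P(h>1)=\nu(Ph).
\end{equation}

\subsection{Basic estimates}

From here until the end of Section \ref{sec:positive} we assume the first half of \eqref{B2}:
\begin{equation}\label{UB}\tag{UB}
\sup_{t>0}t^{\kappa}N_{v}(t)<\infty\quad\text{for all }v\in E.
\end{equation}
Under $\Prob_{v}$, let $Z_{n}:=M_{n}\cdots M_{1}v$. This is a Markov chain with kernel $P$, and $Z_{n}$ has the law of $\Pi_{n}v$. With $U:=\sum_{n\ge0}P^{n}$, define measures on $E_{0}$ by
$$ U_{v}^{t}(A):=t^{\kappa}\,U(v,tA),\qquad\overline{U}{}_{v}^{T}:=\frac{1}{\log T}\int_{1}^{T}U_{v}^{t}\,\frac{dt}{t}. $$
For $c>0$ we have
\begin{equation}\label{scaling}
U_{cv}^{t}=c^{\kappa}U_{v}^{t/c},\qquad U_{v}^{t}(cA)=c^{-\kappa}U_{v}^{ct}(A),\qquad\E U_{Mv}^{t}=U_{v}^{t}P=U_{v}^{t}-t^{\kappa}\delta_{v/t}.
\end{equation}
In particular, every limit point of $\overline{U}{}_{v}^{T}$ as $T\to\infty$ is subinvariant and has index $\kappa$.

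For a random vector $Y$ put $[Y]:=\sup_{t>0}\E U_{Y}^{t}(G)$. Then $[cY]=|c|^{\kappa}[Y]$, $[Y+Y']\le2^{\kappa}([Y]+[Y'])$, $[Mv]\le[v]$ and $\E U_{Y}^{t}(sG)\le s^{-\kappa}[Y]$. Let $\gamma:=1/(\kappa+1)$.

\begin{lemma}\label{lem:basic}
{\rm(i)} There is a constant $C_{0}$ with $[Y]\le C_{0}\,\E|Y|^{\kappa}$ for all $Y$.

{\rm(ii)} Let $f\in\cL$, $t>0$ and let $(Y,Y')$ be independent of $(M_{n})_{n\ge1}$ with $[Y],[Y']<\infty$. Then
$$ \E|U_{Y}^{t}(f)-U_{Y'}^{t}(f)|\le t^{\kappa}\sum_{n\ge0}\E\left|f\Big(\frac{\Pi_{n}Y}{t}\Big)-f\Big(\frac{\Pi_{n}Y'}{t}\Big)\right|\le C_{f}\,[Y-Y']^{\gamma}\big([Y]+[Y']\big)^{1-\gamma}. $$
Here $C_{f}$ depends on $f$ only through its supremum norm, its Lipschitz constant and the radius of a ball about $0$ on which it vanishes.

{\rm(iii)} For $0<s<\kappa$ there are $C$ and $\rho<1$ such that $\E|\Pi_{n}v|^{s}\le C\rho^{n}|v|^{s}$ for all $n$ and $v$.
\end{lemma}

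\begin{proof}
(i) The map $v\mapsto[v]$ is finite and lower semicontinuous. By Baire's theorem it is bounded on some ball, hence on the unit ball by the rules above. Thus $[v]\le C_{0}|v|^{\kappa}$, and (i) follows by integration.

(ii) If $f$ vanishes off $\epsilon G$, then for every $\delta>0$
$$ |f(z)-f(z')|\le\mathrm{Lip}(f)\,\delta\,\big(\1_{\epsilon G}(z)+\1_{\epsilon G}(z')\big)+2\|f\|_{\infty}\1_{\delta G}(z-z'). $$
So the middle expression is at most $C\delta([Y]+[Y'])+C\delta^{-\kappa}[Y-Y']$. Now optimize in $\delta$.

(iii) The argument is of Datko's type \cite{Datko1970}. Put $m_{n}(v):=\E|\Pi_{n}v|^{s}$ and let $\epsilon^{s}=1/4$. For $|v|=1$,
$$ \sum_{n=1}^{N}m_{n}(v)\le\frac{N}{4}+\int_{\epsilon}^{\infty}su^{s-1}N_{v}(u)\,du\le\frac{N}{4}+C. $$
Fix $N\ge4C$ and put $W:=\sum_{n=0}^{N-1}(N-n)m_{n}$. Then $|v|^{s}\le W(v)\le C|v|^{s}$ and
$$ PW(v)-W(v)=\sum_{n=1}^{N}m_{n}(v)-N|v|^{s}\le-\frac{N}{2}|v|^{s}. $$
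Hence $PW\le\rho W$ for some $\rho<1$.
\end{proof}

By (ii), the functions $v\mapsto U_{v}^{t}(f)$, $t>0$, are equicontinuous for each $f\in\cL$.

\subsection{The implicit renewal identity}

Let $\E|Q|^{\kappa}<\infty$ and $Q^{n}:=\sum_{k=1}^{n}\Pi_{k-1}Q_{k}$. As $Q_{k}$ is independent of $\Pi_{k-1}$, Lemma \ref{lem:basic}(iii) shows that \eqref{series} converges absolutely a.s.\ and that
\begin{equation}\label{moments}
\E|R-Q^{n}|^{s}\le C\rho^{n}\,\E|Q|^{s},\qquad n\ge0,\ 0<s<\kappa,
\end{equation}
where $C$ and $\rho<1$ do not depend on $Q$. Put $\Lambda_{t}:=t^{\kappa}\,\Prob(R/t\in\cdot)$ and, for $f\in\cL$,
$$ g_{t}(z):=\E\big(U_{Mz+Q}^{t}(f)-U_{Mz}^{t}(f)\big). $$

\begin{lemma}\label{lem:implicit}
We have $\Lambda_{t}(f)=\E g_{t}(R)$ for all $t>0$. With a constant depending on $f$ only through $C_{f}$, and not on $t$,
\begin{align}
|g_{t}(z)|&\le C(1+|z|)^{\kappa(1-\gamma)},\label{g1}\\
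|g_{t}(z)-g_{t}(z')|&\le C|z-z'|^{\kappa\gamma/2}(1+|z|+|z'|)^{\kappa(1-\gamma)}.\label{g2}
\end{align}
In particular $\sup_{t>0}t^{\kappa}\,\Prob(|R|>t)<\infty$. If $f=\psi_{0}\circ d$ for a seminorm $d\le|\cdot|$, then
\begin{equation}\label{g3}
g_{t}(z)\le U_{z}^{t}(d>1/2)+\E U_{Q}^{t}(d>1/2).
\end{equation}
\end{lemma}

\begin{proof}
Since $[Mz]\le C_{0}|z|^{\kappa}$ and $[Q]<\infty$, Lemma \ref{lem:basic}(ii) for the pair $(Mz+Q,Mz)$ gives \eqref{g1}. For the pairs $(Mz+Q,Mz'+Q)$ and $(Mz,Mz')$ it gives \eqref{g2} with $|z-z'|^{\kappa\gamma}$ in place of $|z-z'|^{\kappa\gamma/2}$. This proves \eqref{g2} for $|z-z'|\le1$, and otherwise \eqref{g2} follows from \eqref{g1}.

Let $f_{t}:=f(\cdot/t)$ and take $R$ independent of $(M,Q)$. Because $MR+Q$ has the law of $R$,
$$ \E f_{t}(R)=\sum_{n<N}\E\big(P^{n}f_{t}(MR+Q)-P^{n}f_{t}(MR)\big)+\E P^{N}f_{t}(R). $$
The last term tends to $0$ by bounded convergence. Given $R$, the absolute values of the differences have total expectation at most $Ct^{-\kappa}(1+|R|)^{\kappa(1-\gamma)}$, which is integrable by \eqref{moments}. Fubini's theorem yields $\Lambda_{t}(f)=\E g_{t}(R)$, and $f=f_{0}$ gives the tail bound. Finally, \eqref{g3} follows from $g_{t}(z)\le\E U_{Mz+Q}^{t}(d>1)$ and \eqref{scaling}.
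\end{proof}

The exponents in \eqref{g2} add up to $s_{0}:=\kappa(1-\gamma/2)<\kappa$. By H\"older's inequality, any random vectors $Y,Y'$ therefore satisfy
\begin{equation}\label{g4}
\E\sup_{t}|g_{t}(Y)-g_{t}(Y')|\le C\big(\E|Y-Y'|^{s_{0}}\big)^{\kappa\gamma/(2s_{0})}\big(1+\E|Y|^{s_{0}}+\E|Y'|^{s_{0}}\big).
\end{equation}

\section{Balayage and tightness}\label{sec:balayage}

Let $A$ be a Borel set bounded away from $0$. Denote by $H_{A}(v,\cdot)$ the defective law of $(Z_{n})$ at its first visit to $A$ at a time $n\ge0$, and by $P_{A}(v,\cdot)$ the same with $n\ge1$. The \emph{equilibrium measure} of $\mu$ on $A$ is
$$ \eta_{A}:=\mu|_{A}-\mu|_{A}P_{A}. $$

\begin{lemma}\label{lem:balayage}
If $\mu\in\cM$ is subinvariant, then $0\le\eta_{A}\le\mu|_{A}$ and $\eta_{A}U\le\mu$ on $E_{0}$. Moreover, $\eta_{A}$ is the unique measure $\lambda$ on $A$ such that $\lambda U=\mu$ on $A$.
\end{lemma}

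\begin{proof}
Iterating $\mu\ge\mu|_{A}P+\mu|_{A^{c}}P$ gives
\begin{equation}\label{excursion}
\mu\ge\mu|_{A}\sum_{n\ge0}(P\1_{A^{c}})^{n}P.
\end{equation}
On $A$ this reads $\eta_{A}\ge0$. For any $\lambda$ carried by $A$ we have $(\lambda U)|_{A}=\sum_{j\ge0}\lambda P_{A}^{j}$, and this can equal $\mu|_{A}$ only if $\lambda=\eta_{A}$. For $\lambda=\eta_{A}$ the sum telescopes to $\mu|_{A}$, because $A$ is visited only finitely often by \eqref{UB}. Decomposition at the last visit to $A$ then shows that $\eta_{A}U$ equals the right side of \eqref{excursion} on $E_{0}\setminus A$.
\end{proof}

\begin{lemma}\label{lem:support}
If $\mu\in\cM$ is subinvariant, then the closed subspace and the closed convex cone generated by $\supp\mu$ are invariant.
\end{lemma}

\begin{proof}
Let $A:=E_{0}\setminus\supp\mu$. The function $P(\cdot,A)$ is lower semicontinuous and vanishes $\mu$-a.e., hence on $\supp\mu$. So $\{0\}\cup\supp\mu$ is invariant. The claim follows since $M$ is linear and continuous.
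\end{proof}

\begin{proposition}\label{prop:tight}
Suppose that $M$ is irreducible and that there is a nonzero subinvariant $\mu\in\cM$ of index $\kappa$. Then $\{U_{v}^{t}:t>0\}$ is tight for every $v\in E$.
\end{proposition}

\begin{proof}
By \eqref{scaling} it suffices to show that $\omega(v):=\lim_{k}\sup_{t}U_{v}^{t}(d_{k}>1)$ vanishes. We have $\omega(cv)=|c|^{\kappa}\omega(v)$, $\omega(v+v')\le2^{\kappa}(\omega(v)+\omega(v'))$ and $\omega(v)\le C_{0}|v|^{\kappa}$. Thus $\{\omega=0\}$ is a closed subspace. By Lemma \ref{lem:support} and irreducibility, we need only consider $v\in\supp\mu$.

Let $A$ be the open ball of radius $\delta<|v|$ about $v$. Then $\mu(A)>0$, so $\eta_{A}\ne0$. Let $Y$ have law $c\eta_{A}$, where $c$ is the normalizing constant. As $\mu$ has index $\kappa$, Lemma \ref{lem:balayage} gives $\E U_{Y}^{t}\le c\mu$ for \emph{all} $t>0$. Therefore
$$ U_{v}^{t}(d_{k}>1)\le\E U_{Y}^{t}(d_{k}>1/2)+\E U_{v-Y}^{t}(\tfrac12G)\le c\,\mu(d_{k}>1/2)+C_{0}(2\delta)^{\kappa}. $$
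Let $k\to\infty$ and then $\delta\to0$.
\end{proof}

\section{A harmonic function and the renewal theorem}\label{sec:renewal}

\subsection{Choice of $r$}

By equicontinuity and separability we can fix a sequence $T_{j}\to\infty$ such that
$$ r(v):=\lim_{j\to\infty}\overline{U}{}_{v}^{T_{j}}(f_{0}) $$
exists for all $v\in E$. The function $r$ is continuous, even and homogeneous, and $r(v)\le C_{0}|v|^{\kappa}$. From $f_{0}(z+z')\le f_{0}(4z)+f_{0}(4z')$ we get
\begin{equation}\label{r:subadd}
r(v+v')\le4^{\kappa}\big(r(v)+r(v')\big).
\end{equation}
Fatou's lemma and Lemma \ref{lem:basic}(ii) show that
\begin{equation}\label{r:cont}
z\mapsto\E\,r(Mz+Q)\text{ is finite and continuous whenever }\E|Q|^{\kappa}<\infty.
\end{equation}
For the rest of this section we make, in addition to \eqref{UB}, the \textbf{standing assumption}
\begin{equation}\label{SA}\tag{SA}
\text{$M$ is irreducible, $r\not\equiv0$, and some nonzero $\mu\in\cM$ of index $\kappa$ is subinvariant.}
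\end{equation}
It is implied by irreducibility, \eqref{B2} and \eqref{B3}.

\begin{lemma}\label{lem:r}
The subspace $D:=\{v:\E|Mv|^{\kappa}<\infty\}$ is dense in $E$, $Pr=r$, and $r>0$ on $E_{0}$. If $\mu\in\cM$ has index $\kappa$ and satisfies $\mu P\le\mu$ or $\mu P\ge\mu$, then it is invariant.
\end{lemma}

\begin{proof}
The angular measure $\nu$ of the measure in \eqref{SA} satisfies $\int\E|Mv|^{\kappa}\nu(dv)<\infty$ by \eqref{polar}. So the closure of $D$ contains $\supp\nu$, and it equals $E$ by Lemma \ref{lem:support}. For $v\in D$, the identity $Pr(v)=r(v)$ follows from \eqref{scaling} and dominated convergence. It extends to $E$ by \eqref{r:cont}. Consequently the set $\{r=0\}$, a closed subspace by \eqref{r:subadd}, is invariant and thus equal to $\{0\}$. For the last claim, \eqref{polar} gives $\mu P(r>1)=\mu(r>1)<\infty$. Being comparable, the two measures agree on $\{r>1\}$ and on its dilates, which exhaust $E_{0}$.
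\end{proof}

Thus $r(Z_{n})$ is a nonnegative martingale. Note that $r$ need not be bounded away from $0$ on the unit sphere. To deal with this, let $\cL_{r}$ be the set of those $f\in\cL$ which vanish outside $\{r>\delta,\,|z|\le L\}$ for some $\delta,L>0$. Multiplying $f\in\cL$ by a Lipschitz cutoff supported close to a compact subset of $E_{0}$ produces an element of $\cL_{r}$. Hence every $f\in\cL$ can be approximated from $\cL_{r}$ in $L^{1}(\mu)$, uniformly for $\mu$ in a tight family.

\begin{lemma}\label{lem:dom}
For $f\in\cL_{r}$ there is a $C$ such that $|U_{v}^{t}(f)|\le Cr(v)$ for all $v\in E$ and $t>0$.
\end{lemma}

\begin{proof}
Let $A:=\{r>\delta,\,|z|\le L\}$, which is bounded away from $0$. By the maximal inequality, the chain started at $v$ visits $tA$ with probability at most $r(v)/(\delta t^{\kappa})$. From any $z\in tA$, the expected number of visits is $t^{-\kappa}U_{z}^{t}(A)\le CL^{\kappa}$.
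\end{proof}

The following maximum principle carries information from the supports of invariant measures to the whole space.

\begin{lemma}\label{lem:max}
Let $h$ be continuous and homogeneous with $0\le h\le Cr$ and $h\le Ph$. If $h=0$ $\mu$-a.e.\ for every invariant $\mu\in\cM$ of index $\kappa$, then $h\equiv0$.
\end{lemma}

\begin{proof}
Fix $v\in E_{0}$ and $\epsilon>0$, and let $\sigma\ge0$ be the entrance time of $(Z_{n})$ into the open cone $A:=\{h<\epsilon r\}$. By Proposition \ref{prop:tight}, the sequence $\overline{U}{}_{v}^{T_{j}}$ has a limit point $\mu$. It is invariant by Lemma \ref{lem:r} and hence carried by $A$. If $f\in\cL_{r}$ and $0\le f\le f_{0}\1_{A}$, then
$$ U_{v}^{t}(f)=\E_{v}\big(U_{Z_{\sigma}}^{t}(f);\,\sigma<\infty\big). $$
Average in $t$ and apply the reverse Fatou lemma, with the integrable majorant $Cr(Z_{\sigma})$ from Lemma \ref{lem:dom}. This gives $\mu(f)\le\E_{v}(r(Z_{\sigma});\sigma<\infty)$. By inner regularity, the supremum of the left side over all such $f$ is $\mu(f_{0})=r(v)$. Since $r(v)=\E_{v}r(Z_{\sigma\wedge n})$, it follows that $\E_{v}(r(Z_{n});\sigma>n)\to0$. Hence
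$$ h(v)\le\E_{v}h(Z_{\sigma\wedge n})\le\epsilon r(v)+C\,\E_{v}(r(Z_{n});\sigma>n)\to\epsilon r(v).\qedhere $$
\end{proof}

\subsection{Almost periodicity}

A continuous function on $[0,\infty)$ is \emph{asymptotically almost periodic} (a.a.p.) if it differs from an almost periodic function, in the sense of Bohr, by a function vanishing at infinity. Uniform limits of a.a.p.\ functions are a.a.p. By Fr\'echet's theorem \cite[Chapter 9]{Fink1974}, a continuous $\phi$ is a.a.p.\ if and only if every sequence $w_{j}\to\infty$ has a subsequence along which $\phi(w_{j}+\cdot)$ converges uniformly on $[0,\infty)$.

\begin{proposition}\label{prop:aap}
For all $v\in E$ and $f\in\cL$, the function $\phi_{v}(w):=U_{v}^{e^{w}}(f)$ is a.a.p.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:tight} and approximation we may assume $f\in\cL_{r}$. The map $v\mapsto\phi_{v}$ is continuous from $E$ to $\mathcal{C}_{b}(\R)$, and $\|\phi_{v}\|_{\infty}\le Cr(v)$. Put
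$$ h(v):=\inf_{\varphi}\ \limsup_{w\to\infty}|\phi_{v}(w)-\varphi(w)|, $$
where $\varphi$ runs through the almost periodic functions. For these, $\limsup_{w\to\infty}|\varphi(w)|=\|\varphi\|_{\infty}$. So $h(v)=0$ holds exactly if $\phi_{v}$ is a.a.p. Since $h(v)$ is a continuous, translation invariant seminorm of $\phi_{v}$, the function $h$ is continuous and homogeneous with $h\le Cr$. By \eqref{scaling}, the Bochner integral $\E\phi_{Mv}$ agrees with $\phi_{v}$ for large $w$, whence $h\le Ph$. In view of Lemma \ref{lem:max}, it remains to show that $h=0$ $\mu$-a.e.\ for an arbitrary invariant $\mu\in\cM$ of index $\kappa$.

Let $\eta:=\eta_{G}$ be its equilibrium measure on $G$. We have $\int U_{z}^{t}(f_{0})\,\eta(dz)\le\mu(f_{0})$ for all $t$, so Fatou's lemma gives
\begin{equation}\label{finite drift}
\int r\,d\eta<\infty.
\end{equation}
For $u\ge1$ we have $\eta H_{uG}U=\eta U=\mu$ on $uG$. The uniqueness in Lemma \ref{lem:balayage} and scaling yield
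\begin{equation}\label{self-similar}
u^{\kappa}\,\eta H_{uG}(uA)=u^{\kappa}\,\eta_{uG}(uA)=\eta(A).
\end{equation}
Let $\eta'$ be the restriction of $\eta$ to a ball, and put $\phi:=\int\phi_{z}\,\eta'(dz)$. Let $w$ be so large that $f(e^{-w}\cdot)$ vanishes off $G$. By the strong Markov property at the entrance time into $uG$,
$$ \phi(w+\log u)=\int\phi_{z}(w)\,\lambda_{u}(dz),\qquad\lambda_{u}(A):=u^{\kappa}\,\eta'H_{uG}(uA). $$
Now $\lambda_{u}\le\eta$ by \eqref{self-similar}. Hence, for all large $w,w'$,
$$ \sup_{u\ge1}|\phi(w+\log u)-\phi(w'+\log u)|\le\int|\phi_{z}(w)-\phi_{z}(w')|\,\eta(dz). $$
Any sequence $w_{j}\to\infty$ has a subsequence along which $\phi_{z}(w_{j})$ converges for every $z$, by equicontinuity. By \eqref{finite drift} it also converges in $L^{1}(\eta)$. Fr\'echet's theorem shows that $\phi$ is a.a.p. Normalizing $\eta'$ and shrinking the ball, we find that $h=0$ on $\supp\eta$.

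Finally, $P^{n}h\ge h$ and $\nu(P^{n}h)=\nu(h)<\infty$ by \eqref{polar}. So $P^{n}h=h$ holds $\mu$-a.e., and thus $P^{n}h=0$ $\eta$-a.e. It follows that $\int_{G}h\,d\mu\le\eta U(h)=0$. By homogeneity, $h=0$ $\mu$-a.e.
\end{proof}

\subsection{The renewal theorem}

By Proposition \ref{prop:aap}, the Fourier--Bohr coefficients
$$ \mu_{v}^{\theta}(f):=\lim_{T\to\infty}\frac{1}{\log T}\int_{1}^{T}t^{i\theta}\,U_{v}^{t}(f)\,\frac{dt}{t},\qquad\theta\in\R,\ f\in\cL, $$
exist, and $r(v)=\mu_{v}^{0}(f_{0})$.

\begin{theorem}\label{thm:renewal}
Assume \eqref{UB} and \eqref{SA}. Each $\mu_{v}^{\theta}$ is an invariant complex measure of index $\kappa+i\theta$. Condition \eqref{B4} holds if and only if $\mu_{v}^{\theta}=0$ for all $v\in E$ and $\theta\ne0$. In this case $U_{v}^{t}\to\mu_{v}^{0}$ in $\cM$ as $t\to\infty$, for every $v\in E$.
\end{theorem}

\begin{proof}
By tightness, the logarithmic means of $U_{v}^{t}$ with the nonnegative weights $1$, $1\pm\cos(\theta\log t)$ and $1\pm\sin(\theta\log t)$ converge in $\cM$. Their limits $\mu_{v}^{0}$, $\mu_{v}^{0}\pm\mathrm{Re}\,\mu_{v}^{\theta}$ and $\mu_{v}^{0}\pm\mathrm{Im}\,\mu_{v}^{\theta}$ are subinvariant, and $\mu_{v}^{0}$ is invariant by Lemma \ref{lem:r}. Two subinvariant measures with invariant sum are invariant, so $\mu_{v}^{\theta}$ is invariant. Its index is read off from \eqref{scaling}. Thus \eqref{B4} forces $\mu_{v}^{\theta}=0$ for $\theta\ne0$. An almost periodic function without nonzero frequencies is constant, which gives the asserted convergence.

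Conversely, suppose that $\mu_{v}^{\theta}=0$ for all $v$, and let $\mu$ be an invariant complex measure of index $\kappa+i\theta$. Then $|\mu|$ has index $\kappa$ and $|\mu|\le|\mu|P$, so $|\mu|$ is invariant by Lemma \ref{lem:r}. Let $\eta$ and $\lambda$ be the equilibrium measures of $|\mu|$ and $\mu$ on $G$. Lemma \ref{lem:balayage}, applied to $|\mu|\pm\mathrm{Re}\,\mu$ and $|\mu|\pm\mathrm{Im}\,\mu$, shows that $|\lambda|\le2\eta$ and that $\lambda U=\mu$ on $G$. For $f\in\cL_{r}$ and large $t$ we therefore have
$$ \mu(f)=t^{\kappa+i\theta}\,\mu(f(\cdot/t))=\int t^{i\theta}\,U_{z}^{t}(f)\,\lambda(dz). $$
Take logarithmic means. Lemma \ref{lem:dom} and \eqref{finite drift} justify dominated convergence, and we get $\mu(f)=\int\mu_{z}^{\theta}(f)\,\lambda(dz)=0$. Hence $\mu=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: The limit exists}\label{sec:limit}

In this section and the next, $M$ is irreducible, \eqref{B2}--\eqref{B4} hold, and $Q$ is admissible. Convergence of \eqref{series} was shown in Section \ref{sec:potential}.

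\begin{lemma}\label{lem:limit}
As $t\to\infty$, $\Lambda_{t}$ converges in $\cM$ to a measure $\Lambda$, and
$$ \Lambda(f_{0})=\E g(R),\quad\text{where}\quad g(z):=\E\,r(Mz+Q)-r(z). $$
The function $g$ satisfies \eqref{g1} and \eqref{g4} in place of $g_{t}$.
\end{lemma}

\begin{proof}
Let $f\in\cL$. For $z\in D$, Theorem \ref{thm:renewal} and dominated convergence show that $g_{t}(z)$ tends to $\E(\mu_{Mz+Q}^{0}(f)-\mu_{Mz}^{0}(f))$. Since $D$ is dense, \eqref{g2} implies that $g_{t}$ converges everywhere to a continuous function. For $f=f_{0}$ this function is $g$, by \eqref{r:cont} and $Pr=r$. By \eqref{g1}, $\Lambda_{t}(f)=\E g_{t}(R)$ converges as well.

It remains to check tightness. The bound $\Lambda_{t}(sG)\le Cs^{-\kappa}$ is in Lemma \ref{lem:implicit}. For $f=\psi_{0}\circ d_{k}$, the constant in \eqref{g1} does not depend on $k$. By \eqref{g3} and Proposition \ref{prop:tight}, $\sup_{t}g_{t}(z)^{+}\to0$ as $k\to\infty$, for every $z$. Dominated convergence gives $\sup_{t}\Lambda_{t}(d_{k}>2)\to0$, and scaling replaces $2$ by any $s>0$.
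\end{proof}

\begin{lemma}\label{lem:Lambda}
Whenever $\Lambda_{t}$ converges in $\cM$, its limit $\Lambda$ has index $\kappa$ and is subinvariant. Moreover, $t^{\kappa}\Prob(xR>t)\to K(x):=\Lambda(\{z:xz>1\})$ uniformly on the unit ball of $E^{*}$, where $K$ is weak$^{*}$-continuous.
\end{lemma}

\begin{proof}
The index follows from $\Lambda_{t}(cA)=c^{-\kappa}\Lambda_{ct}(A)$. Let $0\le f\in\cL$. For a fixed operator $m$ and vector $q$ we have $t^{\kappa}\E f((mR+q)/t)\to\Lambda(f\circ m)$. Since $MR+Q$ has the law of $R$, Fatou's lemma gives $\Lambda P(f)\le\Lambda(f)$.

Having index $\kappa$, the measure $\Lambda$ charges neither spheres about $0$ nor the hyperplanes $\{xz=1\}$. Let $t_{j}\to\infty$, and let $x_{j}\to x$ weak$^{*}$ with $|x_{j}|\le1$. The restrictions of $\Lambda_{t_{j}}$ to $\frac12G$ converge weakly, and $x_{j}\to x$ uniformly on compact sets. Hence $\Lambda_{t_{j}}(\{x_{j}z>1\})\to K(x)$. As the unit ball of $E^{*}$ is weak$^{*}$-compact and metrizable, both remaining claims follow.
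\end{proof}

Under the present assumptions, $\Lambda$ is invariant by Lemma \ref{lem:r}.

\section{Proof of Theorem \ref{thm:main}: The limit is positive}\label{sec:positive}

\begin{proposition}
The measure $\Lambda$ is not zero.
\end{proposition}

\begin{proof}
Suppose that $\E g(R)=\Lambda(f_{0})=0$. The vector $Q^{n+1}$ has the law of $MQ^{n}+Q$, with $(M,Q)$ independent of $Q^{n}$. Therefore
$$ \E\,r(Q^{n+1})-\E\,r(Q^{n})=\E g(Q^{n})=\E\big(g(Q^{n})-g(R)\big). $$
By \eqref{g4} and \eqref{moments}, the right side decays geometrically. So $\E\,r(Q^{n})$ is bounded, and $\E\,r(R)<\infty$ by Fatou's lemma.

Let $R',R''$ be independent copies of $R$, independent of $(M_{n},Q_{n})_{n\ge1}$. By \eqref{r:subadd},
$$ r\big(\Pi_{n}(R'-R'')\big)\le4^{\kappa}\big(r(\Pi_{n}R'+Q^{n})+r(\Pi_{n}R''+Q^{n})\big). $$
Both terms in the bracket have the law of $r(R)$, so the left side is uniformly integrable. It tends to $0$ in probability by Lemma \ref{lem:basic}(iii). On the other hand, its expectation equals $\E\,r(R'-R'')$ for all $n$, because $Pr=r$. Since $r>0$ on $E_{0}$, we obtain $R'=R''$ a.s. Then $R$ is a constant $v$, and $Mv+Q=v$ a.s., which contradicts admissibility.
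\end{proof}

By Lemma \ref{lem:support} and irreducibility, $\supp\Lambda$ spans a dense subspace. No $x\ne0$ can vanish on it, so $K(x)+K(-x)>0$. Under \eqref{B1}, the closed convex cone generated by $\supp\Lambda$ is $E$. Then no $x\ne0$ is nonpositive on $\supp\Lambda$, so $K(x)>0$. This proves (b)$\Rightarrow$(a) in both versions, together with the last sentence of the theorem.

\section{Proof of Theorem \ref{thm:main}: The conditions are necessary}\label{sec:necessary}

Clearly (a) implies (c). We assume (c), in either version, and derive (b) under the further hypothesis that (a) holds or $E$ is reflexive. This hypothesis enters only in Lemma \ref{lem:nec3}. Note that a nonconstant $Q$ with $\E|Q|^{\kappa}<\infty$ is admissible if it is independent of $M$.

Let $C\ne\{0\},E$ be an invariant closed convex cone. Take $0\ne v\in C$ and $Q=Jv$, with an independent nonconstant Bernoulli variable $J$. Then $R\in C$ a.s. By the Hahn--Banach theorem, some $x\ne0$ is nonpositive on $C$. Thus $K(x)=0$, and also $K(-x)=0$ if $C$ is a subspace. This proves \eqref{B1} in the first version and irreducibility in the second.

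\begin{lemma}
Condition \eqref{UB} holds.
\end{lemma}

\begin{proof}
Otherwise there are $v\ne0$, $t_{j}>0$ and integers $n_{j}\ge1$ such that
$$ t_{j}^{\kappa}\sum_{n<n_{j}}\Prob(|\Pi_{n}v|>t_{j})\ge4^{j},\qquad j\ge1. $$
Put $p_{j}:=2^{-j}/n_{j}$, $a_{j}:=n_{j}^{1/\kappa}$ and $a_{0}:=0$. Let $J$ take the value $j\ge1$ with probability $p_{j}$ and the value $0$ otherwise. Let $\epsilon$ be a symmetric sign, with $M,J,\epsilon$ independent. Then $Q:=\epsilon a_{J}v$ is admissible, since $\E|Q|^{\kappa}=|v|^{\kappa}$.

For $n<n_{j}$, consider the event that $|\Pi_{n}v|>t_{j}$ and that $J_{n+1}$ is the only one among $J_{1},\dots,J_{n_{j}}$ equal to $j$. These events are disjoint, and $(1-p_{j})^{n_{j}}\ge1/2$. Hence
$$ \Prob\Big(\sup_{n\ge1}|\Pi_{n-1}Q_{n}|>a_{j}t_{j}\Big)\ge\tfrac12\,p_{j}\,4^{j}\,t_{j}^{-\kappa}. $$
Given all $M_{n}$ and $J_{n}$, the terms of \eqref{series} are independent and symmetric. By L\'evy's inequality \cite[Proposition 2.3]{LT1991}, the left side is at most $2\,\Prob(|R|>a_{j}t_{j})$. So $(a_{j}t_{j})^{\kappa}\,\Prob(|R|>a_{j}t_{j})\ge2^{j-2}$, contrary to (c).
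\end{proof}

The results of Section \ref{sec:potential} are now available.

\begin{lemma}\label{lem:nec2}
Let $x\in E^{*}\setminus\{0\}$, and let $\psi$ be a bounded Lipschitz function on $\R$ vanishing near $0$. Then $U_{v}^{t}(\psi\circ x)$ converges as $t\to\infty$, for every $v$. For $\psi=\psi_{0}$, the limit is positive for some $v$. In particular, \eqref{B2} holds.
\end{lemma}

\begin{proof}
Put $f:=\psi\circ x$. By (c), applied to $x$ and $-x$, $\Lambda_{t}(f)$ converges for every admissible $Q$. Fix $v\ne0$ and let $g_{t}$ be the function of Lemma \ref{lem:implicit} for the constant vector $Q=v$, so that $g_{t}(0)=U_{v}^{t}(f)$. Let $R_{p}$ be the series \eqref{series} for $Q=Jv$, where $J$ is an independent Bernoulli($p$) variable. The function belonging to this $Q$ is $pg_{t}$, whence
$$ p^{-1}t^{\kappa}\,\E f(R_{p}/t)=\E g_{t}(R_{p}). $$
By \eqref{moments}, $\E|R_{p}|^{s_{0}}\to0$ as $p\to0$. So by \eqref{g4} the right side tends to $U_{v}^{t}(f)$, uniformly in $t$. As a uniform limit of convergent functions of $t$, $U_{v}^{t}(f)$ converges.

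Suppose that the limit for $\psi=\psi_{0}$ is $0$ for all $v$. By scaling, $U_{v}^{t}(|xz|>\delta)\to0$ for all $v$ and $\delta>0$, and we may take $|x|=1$. For any admissible $Q$, \eqref{g1} and \eqref{g3} with $d(z)=|xz|$ then give $\Lambda_{t}(\psi_{0}\circ x)\to0$. This means $K(x)+K(-x)=0$, a contradiction.
\end{proof}

A \emph{cylinder function} is a function $f(z)=\varphi(x_{1}z,\dots,x_{k}z)$, where $x_{i}\in E^{*}$ and $\varphi$ is bounded, Lipschitz and vanishes near $0$. Equalities and inequalities between our measures can be tested on nonnegative cylinder functions. Indeed, countably many sets $\{|xz|>\delta\}$ cover $E_{0}$, and on each of them the monotone class theorem applies.

\begin{lemma}\label{lem:nec3}
If {\rm(a)} holds or $E$ is reflexive, there is a nonzero subinvariant $\mu\in\cM$ of index $\kappa$.
\end{lemma}

\begin{proof}
Under (a), take the limit $\Lambda$ for any admissible $Q$ and use Lemma \ref{lem:Lambda}.

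Let $E$ be reflexive. Choose a norming sequence $(x_{j})$ in the unit ball of $E^{*}$ and embed $E$ into $\ell^{1}$ by $z\mapsto(2^{-j}x_{j}z)_{j\ge1}$. Each ball $B_{s}:=\{|z|\le s\}$ is weakly compact. It becomes a compact subset of $\ell^{1}$, on which the $\ell^{1}$-topology is the weak topology of $E$.

Take $x,v$ with $\lim_{t}U_{v}^{t}(\psi_{0}\circ x)>0$. The measures $\overline{U}{}_{v}^{T}$ put mass at most $Cs^{-\kappa}$ outside $B_{s}$. So they are tight on $\ell^{1}$ and converge there to some $\mu$ of index $\kappa$ along a sequence $T\to\infty$. As $\ell^{1}\setminus B_{s}$ is open, its $\mu$-measure is at most $Cs^{-\kappa}$. The weak and norm Borel sets of $E$ coincide, so $\mu$ is an element of $\cM$.

On $B_{s}$, a cylinder function $f$ is $\ell^{1}$-continuous and vanishes in an $\ell^{1}$-neighbourhood of $0$. Extending it to $\ell^{1}$ by Tietze's theorem changes all integrals by $O(s^{-\kappa})$. Hence $\overline{U}{}_{v}^{T}(f)\to\mu(f)$ along our sequence, and in particular $\mu\ne0$. Since $f\circ M$ is again a cylinder function, Fatou's lemma gives $\mu P(f)\le\mu(f)$ for $f\ge0$.
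\end{proof}

Thus \eqref{SA} holds, and Lemma \ref{lem:r} gives \eqref{B3}. It remains to prove \eqref{B4}. Let $\theta\ne0$ and $\mu:=\mu_{v}^{\theta}$. By Lemma \ref{lem:nec2}, the image of $\mu$ under any $x\in E^{*}$ vanishes on $\R\setminus\{0\}$. We show that $\mu=0$. This is a Cram\'er--Wold property of noninteger indices, of the kind studied in \cite{BL2009}.

Choose an integer $m>\kappa$ and $b>1$ with $b^{i\theta}\ne1$, and write
$$ q(X):=\prod_{l=0}^{m-1}(X-b^{l})=\sum_{j=0}^{m}c_{j}X^{j},\qquad\psi(u):=\sum_{j=0}^{m}c_{j}e^{ib^{j}u}. $$
Since $\psi^{(l)}(0)=i^{l}q(b^{l})=0$ for $l<m$, we have $|\psi(u)|\le C\min\{1,|u|^{m}\}$. Therefore $\int|\psi(xz)|\,|\mu|(dz)\le C|x|^{\kappa}$ and $\int\psi(xz)\,\mu(dz)=0$ for all $x$. Let $f(z)=\varphi(x_{1}z,\dots,x_{k}z)$ with $\varphi\in\mathcal{C}_{c}^{\infty}(\R^{k}\setminus\{0\})$. Put $x=\sum_{i}y_{i}x_{i}$ and integrate over $y\in\R^{k}$ against the Fourier transform of $\varphi$. This gives
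$$ 0=\sum_{j}c_{j}\int f(b^{j}z)\,\mu(dz)=q(b^{\kappa+i\theta})\,\mu(f). $$
The roots of $q$ are positive reals, so $\mu(f)=0$. Hence $\mu=0$, and Theorem \ref{thm:renewal} yields \eqref{B4}. The proof of Theorem \ref{thm:main} is complete.\qed

\section{Checking the conditions}\label{sec:check}

\subsection{Nonarithmeticity and the lower bound}

\begin{lemma}\label{lem:ratio}
Let $M$ be irreducible and satisfy \eqref{B2} and \eqref{B3}. If the logarithms of the ratios generate a dense subgroup of $\R$, then \eqref{B4} holds.
\end{lemma}

\begin{proof}
Let $f\in\cL_{r}$ and suppose that $h(v):=\mu_{v}^{\theta}(f)$ does not vanish identically. By Theorem \ref{thm:renewal} it suffices to show that $\theta=0$. The function $h$ is continuous, with $|h|\le Cr$, $Ph=h$ and $h(cv)=c^{\kappa+i\theta}h(v)$. By Lemma \ref{lem:max} for $|h|$, some invariant $\mu\in\cM$ of index $\kappa$ charges $\{h\ne0\}$.

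The function $k:=|h|^{2}/r$, with $k(0):=0$, is homogeneous. For $v\ne0$ and $\zeta:=h(v)/r(v)$,
$$ P^{n}k(v)-k(v)=\E_{v}\left(\frac{|h(Z_{n})-\zeta r(Z_{n})|^{2}}{r(Z_{n})};\ Z_{n}\ne0\right)\ge0. $$
By \eqref{polar}, the left side vanishes $\mu$-a.e. So for some $\zeta\ne0$, the set
$$ Y:=\{z:\ h(\Pi_{n}z)=\zeta r(\Pi_{n}z)\text{ a.s.\ for all }n\ge0\} $$
contains a nonzero vector. It is closed and invariant. Hence it spans a dense subspace, and $gY\subset Y$ for all $g\in\Gamma$.

Let $c$ be a ratio, with $g_{j},g_{j}',t_{j},p$ as in Remark \ref{rem:ratio}, and choose $z\in Y$ with $pz\ne0$. For large $j$, the quotient $h/r$ takes the value $\zeta t_{j}^{i\theta}$ both at $t_{j}g_{j}z$ and at $t_{j}g_{j}'z$. In the limit, it has the same nonzero value at $pz$ and at $cpz$. Thus $c^{i\theta}=1$ for every ratio $c$, and so $\theta=0$.
\end{proof}

Assume \eqref{UB}, and let $\mu\in\cM$ be invariant of index $\kappa$, with angular measure $\nu$ and equilibrium measure $\eta$ on $G$. Put $\chi:=(\mu|_{G^{c}}P)|_{G}$. On $G$ we have both $\mu=\mu|_{G}P+\chi$ and $\mu=\eta U=\eta+\eta UP$. Comparing them, and then using polar coordinates, we get
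\begin{equation}\label{crossing}
\chi=\eta+\big((\eta U)|_{G^{c}}P\big)|_{G},\qquad\int|z|^{\kappa}\,\chi(dz)=\kappa\int\E|Mv|^{\kappa}\log^{+}|Mv|\ \nu(dv).
\end{equation}

\begin{lemma}\label{lem:lower}
Let $M$ be irreducible and satisfy \eqref{UB}. If \eqref{B3} holds with a measure for which the last integral in \eqref{crossing} is finite, then \eqref{B2} holds.
\end{lemma}

\begin{proof}
We have $\int|z|^{\kappa}\,\eta(dz)<\infty$, and $\mu(f_{0})=\int U_{z}^{t}(f_{0})\,\eta(dz)$ for $t\ge1$. Dominated convergence gives $\int r\,d\eta=\mu(f_{0})>0$, so \eqref{SA} holds. For $v\ne0$, the a.a.p.\ function $w\mapsto U_{v}^{e^{w}}(f_{0})$ has mean $r(v)>0$. Hence there is an $L$ such that, for all large $t$, some $t'\in[t,Lt]$ satisfies $U_{v}^{t'}(f_{0})\ge r(v)/2$. Since $N_{v}$ is nonincreasing, $t^{\kappa}N_{v}(t)\ge L^{-\kappa}r(v)/2$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:finite}}

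Assume \eqref{M}. By submultiplicativity, $\E\|\Pi_{n}\|^{\kappa}\ge1$ for all $n$. So for some basis vector $v$, the series $\Sigma(y):=\sum_{n}y^{n}\E|\Pi_{n}v|^{\kappa}$, which is finite for $0<y<1$, tends to infinity as $y\uparrow1$. Define probability measures on the unit sphere by $\nu_{y}(h):=\Sigma(y)^{-1}\sum_{n}y^{n}P^{n}h(v)$ for continuous homogeneous $h$. Any limit point $\nu$ as $y\uparrow1$ satisfies $\nu(Ph)=\nu(h)$. By \eqref{polar}, this proves \eqref{B3}.

Since $\supp\nu$ spans $\R^{d}$, the martingale $\int|\Pi_{n}z|^{\kappa}\nu(dz)$ is comparable to $\|\Pi_{n}\|^{\kappa}$. Hence $\E(\|\Pi_{\tau}\|^{\kappa};\tau<\infty)\le C$ for $\tau:=\inf\{n\ge0:\|\Pi_{n}\|>t\}$. As $\beta<0$, we have $\E\|\Pi_{m}\|^{s}<1$ for some $m$ and some $s\in(0,\kappa)$. Therefore
\begin{equation}\label{stopping}
\sum_{n\ge0}\Prob(\|\Pi_{n}\|>t)\le\E\big((\|\Pi_{\tau}\|/t)^{s};\,\tau<\infty\big)\sum_{n\ge0}\E\|\Pi_{n}\|^{s}\le Ct^{-\kappa}.
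\end{equation}
This is \eqref{UB}, and Lemma \ref{lem:lower} gives \eqref{B2}.

Conversely, assume \eqref{B2}. In finite dimension the $\overline{U}{}_{v}^{T}$ are automatically tight, and for suitable $v$ their limit points are nonzero. So \eqref{SA} holds, and Lemma \ref{lem:r} gives \eqref{B3}. The harmonic function $r$ is now comparable to $|\cdot|^{\kappa}$, whence $\E\|\Pi_{n}\|^{\kappa}$ is bounded away from $0$ and $\infty$. Lemma \ref{lem:basic}(iii) and Jensen's inequality give $\beta<0$. Finally, by \eqref{crossing}, $Pr=r$, \eqref{finite drift} and Lemma \ref{lem:basic}(iii),
$$ \int r\,d\chi\le\int r\,d\eta+\int_{G^{c}}r\,d(\eta U)\le\int r\,d\eta+C\int_{G}|z|^{\kappa/2}\,\mu(dz)<\infty. $$
So $\E|Mv|^{\kappa}\log^{+}|Mv|$ is finite for $\nu$-almost all $v$, and thus for all vectors of a basis. This proves \eqref{M}. The last sentence of the corollary follows from Theorem \ref{thm:main}, because in $\R^{d}$ the bound in (c) is a consequence of \eqref{tail}.\qed

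\subsection{Two examples}

Let $\kappa=2$. Let $p$ be a nearest neighbour transition matrix on $\Z$ with $p(j,j+1)=1-p(j,j-1)\in[1/4,3/4]$. Let $a$ be a random variable with $\E a^{2}=1$ whose support is a nondegenerate compact interval in $(0,\infty)$. Let $(\sigma_{j})_{j\in\Z}$ be i.i.d.\ and symmetric, with $\E\sigma_{0}^{2}=1$ and $|\sigma_{0}|$ bounded away from $0$ and $\infty$. All random ingredients below are independent.

\begin{example}\label{ex:hilbert}
On $E=\ell^{2}(\Z)$ with basis $(e_{j})$, and with a symmetric sign $\epsilon$, define
$$ Me_{j}:=a\,\sigma_{j}\sqrt{2p(j,j+\epsilon)}\ e_{j+\epsilon}. $$
Both $\|M\|$ and $\|M^{-1}\|$ are bounded. \emph{Statements {\rm(a)} and {\rm(c)} hold if and only if $p$ is positive recurrent.}

To see this, note that the coordinates of $Mv$ satisfy
\begin{equation}\label{coordinates}
\E(Mv)_{k}^{2}=\sum_{j}v_{j}^{2}\,p(j,k).
\end{equation}
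So $|Z_{n}|^{2}$ is a martingale, and $\E|Mv|\le|v|\,\E a$ with $\E a<1$. The argument for \eqref{stopping}, applied to $|Z_{n}|$ with $s=1$, gives \eqref{UB}. An invariant closed convex cone containing a vector $v$ with $v_{j}\ne0$ contains $\E(Mv\,|\,a,\epsilon,\sigma_{j})=v_{j}Me_{j}$ a.s. It thus contains $\pm e_{j-1}$ and $\pm e_{j+1}$, and iteration gives \eqref{B1}. Because of the factor $a$, all numbers near $1$ are ratios. By Lemmas \ref{lem:lower} and \ref{lem:ratio}, statement (b) reduces to \eqref{B3}.

If \eqref{B3} holds, then $\pi_{k}:=\int v_{k}^{2}\,\nu(dv)$ is a nonzero finite stationary measure of $p$, by \eqref{polar} and \eqref{coordinates}. Conversely, let $\pi$ be a stationary distribution and $v:=(\sqrt{\pi_{j}})_{j}$. The probability measures $\nu_{n}(h):=n^{-1}\sum_{m<n}P^{m}h(v)$ on the unit sphere satisfy $\int z_{k}^{2}\,\nu_{n}(dz)=\pi_{k}$. They are therefore uniformly tight, and any limit point yields \eqref{B3}.

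If $p(j,j\pm1)=1/2$ and $|\sigma_{0}|=1$, then $M/a$ is unitary and \eqref{M} holds, but (c) fails. On the other hand, let $p$ be positive recurrent and let $b$ be the essential supremum of $|\sigma_{0}|$. The vectors $\Pi_{n}e_{j}$, $j\in3n\Z$, involve disjoint sets of $\sigma$-variables, so
$$ \limsup_{j\to\infty}|\Pi_{n}e_{j}|\ge a_{1}\cdots a_{n}\,(b/\sqrt2)^{n}\quad\text{a.s.} $$
The left side bounds the distance of $\Pi_{n}$ from the compact operators from below. For large $b$ this distance grows exponentially and $\beta>0$, and yet (a) holds.
\end{example}

\begin{example}\label{ex:c0}
Let $p$ be positive recurrent with stationary distribution $\pi$, and let $|\sigma_{0}|=1$. With independent $\Phi(j)$ of law $p(j,\cdot)$, define
$$ (Mv)_{j}:=a\,\sigma_{j}\,v_{\Phi(j)},\qquad\text{so that}\qquad\E(Mv)_{j}^{2}=\sum_{k}p(j,k)\,v_{k}^{2}. $$
\emph{On $E=c_{0}(\Z)$, statement {\rm(c)} holds and {\rm(a)} fails.}

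Indeed, for an invariant measure of index $2$ on $c_{0}$, the sequence $\int v_{j}^{2}\,\nu(dv)$ is $p$-harmonic and tends to $0$ as $|j|\to\infty$. It must vanish, so \eqref{B3} and (a) fail. Since $\|\Pi_{n}\|\le a_{1}\cdots a_{n}$, condition \eqref{UB} holds on $c_{0}$. For admissible $Q$, the series $R$ therefore converges in $c_{0}$, is not constant, and satisfies $\Prob(|R|>t)=O(t^{-2})$.

Now regard $M$ as an operator on the larger space $\ell^{2}(\pi)$. It is uniformly bounded there because $\pi_{j}/\pi_{j\pm1}\le3$, and $\E|Mv|^{2}=|v|^{2}$. The arguments of Example \ref{ex:hilbert}, with starting vector $v\equiv1$ for \eqref{B3}, show that (b) holds on $\ell^{2}(\pi)$. The vector $Q$ remains admissible, since a fixed point would equal $R$. The limit $\Lambda=\Lambda P$ is symmetric under a sign change of any coordinate. With its angular measure $\nu$, we obtain for finitely supported $x$
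$$ K(x)=\frac12\sum_{j}x_{j}^{2}\int v_{j}^{2}\,\nu(dv), $$
where all the integrals are positive. By the tail bound in $c_{0}$, the limit relation and this formula extend to all $x\in\ell^{1}=E^{*}$. Hence (c) holds.
\end{example}

\end{document}
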